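\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fB{\mathfrak{B}}
\newcommand\fE{\mathfrak{E}}
\newcommand\fm{\mathfrak{m}}
\newcommand\HH{\mathrm{H}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Hilb{\mathrm{Hilb}}
\newcommand\Exc{\mathrm{Exc}}
\newcommand\red{\mathrm{red}}
\newcommand\pr{\mathrm{pr}}
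\newcommand\tr{\mathrm{tr}}

\begin{document}

\title{Smooth finite covers of higher gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every higher gerbe with finite homotopy groups on a smooth complex projective threefold acquires a section on a finite cover which is again smooth. In particular, all integral cohomology classes of positive degree become divisible by any given integer on such a cover. This extends the covering theorems of Bloch--Gieseker and Kresch--Vistoli to classes which do not come from vector bundles. In arbitrary dimension, we kill cohomology with finite coefficients on a normal finite cover which is smooth in codimension $3$ and Gorenstein in codimension $8$. The proof rests on a moving lemma for alterations, which holds in all dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Pri}, Pridham resolved geometric $n$-stacks by hypergroupoids built from affine schemes. Such resolutions reduce local questions to commutative algebra, but the charts retain nothing of the projective geometry of a proper stack. For $1$-stacks there is a second kind of presentation which does. By Kresch and Vistoli \cite{KrV}, together with Gabber's theorem on Brauer groups \cite{dJ}, a smooth separated complex Deligne--Mumford stack with projective coarse space has a finite flat cover by a smooth projective variety. The proof starts from a vector bundle on which the stabilisers act faithfully. Vector bundles do not detect the higher homotopy groups of a stack, so that method is not available for higher stacks. In this paper we construct covers of higher gerbes by a moving lemma instead.

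The basic example is the gerbe with fibre $K(\Z/m,k-1)$ attached to a class $\alpha\in\HH^k(B,\Z/m)$ on a smooth projective variety $B$ of dimension $n$. A morphism $Y\to B$ lifts to the gerbe exactly when it kills $\alpha$. Bhatt \cite{Bha} proved that some finite surjection does so. His cover is normal, but its singularities are otherwise uncontrolled. Resolving them destroys finiteness, and passing to a further cover does not help, since a normal variety with a smooth finite cover must have rational singularities. On the other hand, the usual sources of smooth covers cannot kill $\alpha$. By the Lefschetz theorem, a cyclic cover branched along a smooth ample divisor is injective on $\HH^k(-,\Z/m)$ for $k\le n$. Our main result (Theorem \ref{main}) is the following.

\begin{theorem*}
Let $B$ be a smooth connected complex projective variety, and let $m\ge 1$. There is a finite surjection $Y\to B$ from a normal projective variety such that $\HH^k(B,\Z/m)\to\HH^k(Y,\Z/m)$ is zero for all $k>0$, and $Y$ is smooth outside codimension $4$ and Gorenstein outside codimension $9$.
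\end{theorem*}

Thus $Y$ is smooth when $n\le 3$. It follows that every finite higher gerbe, abelian or not, on a smooth projective threefold has a flat proper cover by a smooth projective threefold (Theorem \ref{gerbes}). It also follows that integral classes become divisible, and torsion cycles vanish, on smooth finite covers of a threefold (Corollary \ref{divisible}). For first Chern classes, the divisibility statement is the covering lemma of Bloch and Gieseker \cite{BG}.

Smooth covers were known for $k=1$ (\'etale covers), for $k=2$ (by \cite{KrV,dJ}), and for $k>n$ (by weak Lefschetz and cyclic covers). The first new case is therefore the middle cohomology of a threefold. For Stein spaces, Benoist \cite[Theorem 1.7]{Ben} has killed cohomology on finite flat covers, using Oka theory. One would like $Y$ to be smooth in every dimension. We do not prove this, and Remark \ref{limit} explains where the argument stops.

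The idea comes from Chow's moving lemma. If $b_1+\dots+b_d$ is the zero-cycle cut out on $B$ by $n$ variable hypersurfaces, then over a suitable parameter space we have
\[
b_1^*\alpha=-b_2^*\alpha-\dots-b_d^*\alpha .
\]
So to kill $\alpha$ at $b_1$, it is enough to lift the residual points to a variety on which $\alpha$ dies. Since these points move independently of $b_1$, the new variety is in better position over $B$ than the old one. We repeat this until we have a projective variety, equidimensional over $B$, on which $\alpha$ dies, and then we take hypersurface sections. The aim of replacing an arbitrary morphism by an equidimensional one was suggested by the work of Koll\'ar and Voisin \cite{KoV} on pushforwards of cycles. Our problem concerns pullbacks, which obliges us to order the points $b_i$. This ordering is the only source of singularities in $Y$, and we control it with Haiman's theorem \cite{Hai}.

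Section \ref{background} fixes terminology and states the results we quote. Section \ref{ordered} studies the variety of ordered complete intersections. The moving lemma is proved in Section \ref{moving}, in two stages (Propositions \ref{smoothfamily} and \ref{excess}). Section \ref{covers} deduces the theorems.

\subsection*{Notation and conventions}

Schemes are separated and of finite type over $\CC$, and points are closed points. A variety is a reduced scheme, possibly reducible. We identify \'etale and singular cohomology with finite coefficients. The empty set has infinite codimension. We fix an integer $m\ge 1$ and a smooth connected projective variety $B$ of dimension $n\ge1$.

\section{Background}\label{background}

\subsection{Gerbes and splittings}

\begin{definition}
A \emph{finite gerbe} on a scheme or Deligne--Mumford stack $\fB$ is a higher stack $\fE\to\fB$ which is \'etale locally constant, with fibre a connected space whose homotopy groups are finite and almost all zero.
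\end{definition}

Such an $\fE$ is a higher Deligne--Mumford stack, \'etale over $\fB$. A morphism $Y\to\fE$ consists of a morphism $f\colon Y\to\fB$ and a section of $f^*\fE$.

\begin{definition}
A morphism $f\colon X\to B$ is \emph{splitting} if $f^*\colon\HH^k(B,\Z/m)\to\HH^k(X,\Z/m)$ is zero for all $k>0$.
\end{definition}

The construction uses the following three results.

\begin{theorem}[{\cite[Theorem 1.1]{Bha}}]\label{bhatt}
Every class in $\HH^k(B,\Z/m)$ with $k>0$ is killed by a finite surjective morphism to $B$.
\end{theorem}

\begin{theorem}[\cite{BM,Tem}]\label{resolution}
Every variety $X$ has a projective resolution of singularities $\tilde X\to X$, whose formation commutes with smooth morphisms.
\end{theorem}

\begin{definition}
Write $[Z]$ for the zero-cycle of a finite subscheme $Z$. Let
\[
O_j(\bA^n)=\Big\{(Z,z_1,\dots,z_j)\in\Hilb^j(\bA^n)\times(\bA^n)^j\ :\ [Z]=\sum_i [z_i]\Big\},
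\]
with its reduced structure.
\end{definition}

\begin{theorem}[{\cite[\S3.8]{Hai}}]\label{haiman}
The isospectral Hilbert scheme $O_j(\bA^2)$ is normal and Gorenstein.
\end{theorem}

\subsection{Local triviality}

\begin{definition}
A morphism $X\to Y$ is \emph{locally trivial} if every point of $X$ has an \'etale neighbourhood admitting a smooth $Y$-morphism to $Y\times F$, for some variety $F$.
\end{definition}

This condition is local on the source. Smooth morphisms are locally trivial. Locally trivial morphisms are flat, and they are stable under composition and base change.

\begin{definition}
A scheme of pure dimension is \emph{mild} if it is smooth outside a closed subset of codimension $\ge4$, and Gorenstein outside a closed subset of codimension $\ge9$.
\end{definition}

\begin{lemma}\label{product}
Let $X\to B$ be locally trivial, with $X$ a mild variety, and let $W\to B$ be any morphism from a mild variety. Then $W\times_BX$ is a mild variety of dimension $\dim W+\dim X-n$.
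\end{lemma}

\begin{proof}
The projection to $W$ is flat, with fibres of pure dimension $\dim X-n$. Locally $X$ is smooth over $B\times F$, so $F$ is mild near the relevant point. Then $W\times_BX$ is locally smooth over $W\times F$, which is reduced and mild there.
\end{proof}

\section{Ordered complete intersections}\label{ordered}

\subsection{The linear system}

Set
\[
c=2n+1,\qquad \ell=(c+n)^n,\qquad \lambda=2c\ell+\binom{\ell+n}{n}.
\]
Let $L$ be the $\lambda$th power of a very ample line bundle on $B$, and let $V=\HH^0(B,L)$. Then $\dim V>\lambda$, and $V\to\HH^0(Z,L|_Z)$ is surjective for every subscheme $Z$ of length $\le\lambda$. Let $d=(L^n)\ge 2$ and $P=|L|^n$. For $s\in P$, write $\Xi_s\subset B$ for the intersection of the $n$ corresponding divisors.

Containing a given subscheme of length $j\le\lambda$ imposes $nj$ conditions on $\Xi_s$. This gives the following count.

\begin{lemma}\label{count}
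Take a family of subschemes of $B$ of length $j\le\lambda$, with parameter space of dimension $\le nj-a$. The set of $s\in P$ for which $\Xi_s$ contains a member of the family has codimension $\ge a$. \qed
\end{lemma}

\begin{lemma}\label{goodopen}
Let $D\subsetneq B$ be closed. There is an open set $P^\circ\subset P$, with complement of codimension $\ge c$, such that the following holds for all $s\in P^\circ$. The scheme $\Xi_s$ is finite, and for any $b\in\Xi_s$, the components of $\Xi_s$ which are non-reduced, meet $D$ or contain $b$ have total length $\le\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, the locus where $\Xi_s$ contains $c$ distinct points of $D$ has codimension $\ge c$. So does the locus where it contains $c$ disjoint non-reduced subschemes of length $2$.

We next bound the local lengths, by an argument familiar from the theory of finite determinacy \cite{Tou}. Fix $b\in B$, with local ring $(\cO,\fm)$ and local coordinates $z_1,\dots,z_n$. For $h\in\fm^{\oplus n}$, Nakayama's lemma shows that $\dim\cO/(h)>\ell$ if and only if $\dim\cO/((h)+\fm^{\ell+1})>\ell$. This condition defines a closed cone in $(\fm/\fm^{\ell+1})^{\oplus n}$. Consider the tuples $(q(z_1),\dots,q(z_n))$, for polynomials $q$ of degree $\le c+n$ with $q(0)=0$. They form a linear subspace of dimension $c+n$, and it meets the cone only at $0$. Hence the cone has codimension $\ge c+n$. Now $V$ surjects onto $L\otimes\cO/\fm^{\ell+1}$. Letting $b$ vary, we see that the locus where some local ring of $\Xi_s$ has length $>\ell$ (possibly infinite) has codimension $\ge c$.

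Let $P^\circ$ be the complement of the closures of these three loci. The total length in question is then at most $(c-1)\ell+(c-1)+1\le\lambda$.
\end{proof}

For the rest of this section we fix $D$ and $P^\circ$. The universal intersection $\Xi\subset P^\circ\times B$ is smooth, and the projection $\varphi\colon\Xi\to P^\circ$ is finite and flat of degree $d$.

\begin{definition}
Let
\[
G=\Big\{(s,b_1,\dots,b_d)\in P^\circ\times B^d\ :\ [\Xi_s]=\sum_i[b_i]\Big\},
\]
with its reduced structure. Write $\pi\colon G\to P^\circ$ and $e_1,\dots,e_d\colon G\to B$ for the projections.
\end{definition}

Up to nilpotents, $\pi$ is a base change of $B^d\to\mathrm{Sym}^dB$. It is therefore finite, surjective and open, so $G$ has pure dimension $\dim P$.

\begin{lemma}\label{trace}
For $\alpha\in\HH^k(B,\Z/m)$, the class $\sum_ie_i^*\alpha$ is pulled back from $\HH^k(P,\Z/m)$.
\end{lemma}

\begin{proof}
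Summing over the fibres with multiplicities defines a map of sheaves $\tr\colon\varphi_*(\Z/m)\to\Z/m$. After base change to $G$, the morphism $\varphi$ has $d$ sections given by the $e_i$. On stalks we see that $\pi^*\tr$ is the sum of the restrictions to these sections. Thus $\sum_i e_i^*\alpha=\pi^*\tr(\pr_B^*\alpha)$. We may assume $k\le2n$, and then $\HH^k(P,\Z/m)\to\HH^k(P^\circ,\Z/m)$ is bijective because $k\le2c-2$.
\end{proof}

\subsection{Local structure}

\begin{lemma}\label{local}
Take $\gamma=(s,b_1,\dots,b_d)\in G$. Let $Z_1,\dots,Z_r$ be distinct components of $\Xi_s$, of total length $\le\lambda$, including all the non-reduced components. Set $I_a=\{i: b_i\in Z_a\}$, and choose \'etale coordinates $\chi_a\colon U_a\to\bA^n$ on a neighbourhood of $Z_a$. Then some \'etale neighbourhood of $\gamma$ has a smooth morphism to
\[
\prod_{a=1}^r O_{|I_a|}(\bA^n),
\]
for which the marked points of the $a$th factor are the maps $\chi_ae_i$, $i\in I_a$.
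\end{lemma}

\begin{proof}
Let $H\subset\prod_a\Hilb^{|I_a|}(U_a)$ be the open subscheme of tuples $(Z'_a)$ which are pairwise disjoint, and such that $\chi_a$ embeds $Z'_a$ in $\bA^n$. It is \'etale over $H_0=\prod_a\Hilb^{|I_a|}(\bA^n)$. Let $J\subset P^\circ\times H$ be the incidence scheme defined by the conditions $Z'_a\subset\Xi_{s'}$. Since the total length is at most $\lambda$, the scheme $J$ is open in a fibre product of projective bundles over $H$. So $J$ is smooth over $H_0$.

The map $J\to P^\circ$ is \'etale at $(s,(Z_a))$. Indeed, given an infinitesimal deformation of $s$, a flat deformation of $Z_a$ inside $\Xi$ must be the whole connected component containing $Z_a$, as both have the same degree.

It remains to compare $G$ with $J\times_{H_0}\prod_aO_{|I_a|}(\bA^n)$, which is reduced. Near $\gamma$, the points $b_i$ with $i\in I_a$ are determined holomorphically by $\chi_a(b_i)$. The other $b_i$ lie on \'etale sheets of $\varphi$, so they are determined holomorphically by $s$. Hence the two varieties are analytically isomorphic at the points in question, and $G\times_{P^\circ}J$ supplies a common \'etale neighbourhood.
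\end{proof}

Translating a chosen marked point to the origin gives a decomposition
\begin{equation}\label{translate}
O_j(\bA^n)\cong\bA^n\times O'_j,
\end{equation}
whose first projection is that marked point.

\begin{proposition}\label{Gmild}
The variety $G$ is mild, and each $e_i\colon G\to B$ is locally trivial.
\end{proposition}

\begin{proof}
By Lemma \ref{goodopen}, we may apply Lemma \ref{local} at any point of $G$, with the component through $b_i$ among the $Z_a$. Local triviality of $e_i$ then follows from \eqref{translate}.

Suppose that $Z\subset\bA^n$ has length $j$, is supported at one point, and has embedding dimension $\le\nu$. We may take its ring to be generated by the first $\nu$ coordinates. A nearby subscheme is then the graph of $n-\nu$ functions on a subscheme of $\bA^\nu$. So near $Z$, the variety $O_j(\bA^n)$ is smooth over $O_j(\bA^\nu)$. Now $O_j(\bA^1)=\bA^j$, and $O_j(\bA^2)$ is Gorenstein by Theorem \ref{haiman}. Therefore $G$ is smooth where all points of $\Xi_s$ have embedding dimension $\le1$, and Gorenstein where they all have embedding dimension $\le2$.

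If $\Xi_s$ has a point of embedding dimension $\ge\nu$, it contains the first-order neighbourhood of that point in a $\nu$-dimensional tangent subspace. These subschemes have length $\nu+1$, and they form a family of dimension $n+\nu(n-\nu)=n(\nu+1)-\nu^2$. Lemma \ref{count} for $\nu=2,3$ gives the codimensions $4$ and $9$.
\end{proof}

\subsection{Projective families}\label{families}

As $P^\circ$ is not proper, we sweep it out by projective varieties. Fix $\rho\in\{1,2\}$ and a multiple $\mu\ge n$ of $m$. Set
\[
S=(\bP^\rho)^n,\qquad \Gamma^+=\big(V\otimes\HH^0(\bP^\rho,\cO(\mu))\big)^n .
\]
For $g\in\Gamma^+$ and $w\in S$, set $u(g,w)=([g_1(w_1)],\dots,[g_n(w_n)])\in P$. The map $u$ is smooth where it is defined. The set where it is undefined or lands outside $P^\circ$ has codimension $\ge c>\dim S$. So there is a dense open set $\Gamma\subset\Gamma^+$ giving a smooth morphism
\[
u\colon\Gamma\times S\to P^\circ .
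\]
We shrink $\Gamma$ so that, for each $j$, the sections $g_j(w_j)$ with $w_j\in\bP^\rho$ have no common zero on $B$. This is possible because $\dim\HH^0(\bP^\rho,\cO(\mu))>n$.

\begin{definition}
Let $\cG_\rho=(\Gamma\times S)\times_{P^\circ}G$. We again write $e_i$ for its maps to $B$, and we write $\pr$ for its map to $\Gamma$.
\end{definition}

\begin{proposition}\label{relation}
The variety $\cG_\rho$ is mild of dimension $\dim\Gamma+\rho n$, and each $e_i$ is locally trivial. Moreover:
\begin{enumerate}
\item\label{sum} $\sum_ie_i^*\alpha=0$ for all $\alpha\in\HH^k(B,\Z/m)$ with $k>0$.
\item\label{fibres} The map $(e_1,\pr)\colon\cG_\rho\to B\times\Gamma$ is projective and surjective. If $\rho=2$, its fibres have dimension $\le n$.
\item\label{generic} There is an open set $\Omega\subset\cG_\rho$, dense in every fibre of every $e_i$, on which the points $b_1,\dots,b_d$ are distinct. If $\rho=2$, we can also arrange that $(e_i,e_j,\pr)\colon\Omega\to B\times B\times\Gamma$ is \'etale for all $i\ne j$.
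\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cG_\rho\to G$ is smooth, the first sentence follows from Proposition \ref{Gmild}. The cohomology of $P$ is generated by the $n$ hyperplane classes, and their pullbacks under $u$ are divisible by $\mu$. So \eqref{sum} follows from Lemma \ref{trace}.

For \eqref{fibres}, note that $\cG_\rho$ is finite over $\Gamma\times S$. The fibre over $(b,g)$ maps finitely onto
\[
\prod_{j=1}^n\{w_j\in\bP^\rho: g_j(w_j)(b)=0\},
\]
and each factor is a hypersurface in $\bP^\rho$.

For \eqref{generic}, let $\Omega$ be the locus where $\Xi_{u(g,w)}$ is reduced. If $\rho=2$, we impose a further open condition: for every $j$ and all distinct $b',b''\in\Xi_{u(g,w)}$, the derivative of $g_j$ at $w_j$ should induce an isomorphism $T_{w_j}\bP^2\to L_{b'}\oplus L_{b''}$. Near a point of $\Omega$, any two of the marked points then identify $\cG_2$ analytically with
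\[
\{(g,w,b',b''): g_j(w_j)(b')=g_j(w_j)(b'')=0\text{ for all }j\}.
\]
This is \'etale over $B\times B\times\Gamma$ by the implicit function theorem.

To prove density, fix $b\in B$. The set $E_b\subset\Gamma^+\times S$ where all the $g_j(w_j)$ vanish at $b$ is a vector bundle over $S$, of dimension $\dim\cG_\rho-n$. Every component of $e_i^{-1}(b)$ has this dimension and is quasi-finite over $E_b$, so it dominates $E_b$. It thus suffices to check the conditions defining $\Omega$ at a general point of $E_b$. By Bertini's theorem, $n$ general divisors of $|L|$ through $b$ meet transversally. The derivatives of the $g_j$ can be chosen freely once their values are fixed. General derivatives satisfy the further condition, because $V\to L_{b'}\oplus L_{b''}$ is surjective.
\end{proof}

\section{The moving lemma}\label{moving}

\subsection{Splitting families}

\begin{definition}
A \emph{splitting family} is a projective morphism $(f,p)\colon\cX\to B\times T$ with the following properties:
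\begin{itemize}
\item $T$ is smooth and irreducible;
\item $\cX$ is a non-empty variety of pure dimension, all of whose components dominate $B\times T$;
\item $f$ is splitting.
\end{itemize}
The family is \emph{movable} if $\cX$ is mild and $f$ is locally trivial.
\end{definition}

These conditions persist when $T$ is replaced by a dense open subset.

\begin{definition}\label{residual}
Given a splitting family and a variety $\cG_\rho$ as in \S\ref{families}, the \emph{residual scheme} is the fibre product
\[
\cY=\{(\gamma,x_2,\dots,x_d)\in\cG_\rho\times\cX^{d-1}\ :\ e_i(\gamma)=f(x_i)\text{ for }2\le i\le d\}.
\]
Set $T'=\Gamma\times T^{d-1}$, with the evident map $p'\colon\cY\to T'$, and set $f'=e_1\colon\cY\to B$.
\end{definition}

\begin{lemma}\label{stillsplits}
The morphism $(f',p')\colon\cY\to B\times T'$ is projective and surjective, and $f'$ is splitting.
\end{lemma}

\begin{proof}
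The map $\cY\to\cG_\rho\times T^{d-1}$ is a base change of $(f,p)^{d-1}$. So the first statement follows from Proposition \ref{relation}\eqref{fibres}. On $\cY$, the maps $e_2,\dots,e_d$ factor through $f$, so they are splitting. By Proposition \ref{relation}\eqref{sum}, the same is true of $e_1$.
\end{proof}

\subsection{Removing critical points}

We first use the residual construction with $\rho=1$.

\begin{proposition}\label{smoothfamily}
There is a splitting family for which $f\colon\cX\to B$ is smooth. In particular, movable splitting families exist.
\end{proposition}

\begin{proof}
The group $\HH^*(B,\Z/m)$ is finite. So Theorems \ref{bhatt} and \ref{resolution} give a splitting family with $\cX$ smooth and $T$ a point.

Take any splitting family with $\cX$ smooth. Let $C\subset\cX$ be the closed set where $f$ is not smooth, and let $\Sigma\subset B\times T$ be its image. If $\dim\Sigma<\dim T$, we can shrink $T$ to make $C$ empty. It therefore suffices to construct another such family for which $\dim\Sigma-\dim T$ is strictly smaller.

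By generic smoothness, $f(C)$ lies in a closed set $D\subsetneq B$. Form $\cG_1$ using this $D$, and let $\cY$ be the residual scheme. Let $\cX'$ be a component of the resolution of $\cY_{\red}$ from Theorem \ref{resolution} which dominates $B\times T'$. By Lemma \ref{stillsplits}, this is a splitting family with smooth total space.

Take $y=(\gamma,x_2,\dots,x_d)\in\cY$, with $\gamma$ lying over $(s,b_1,\dots,b_d)\in G$. Assume that
\begin{equation}\label{untied}
\text{there is no $i\ge2$ with $b_i=b_1$ and $x_i\in C$.}
\end{equation}
We claim that $\cX'\to B$ is smooth at all points over $y$.

Let $Z_1$ be the component of $\Xi_s$ through $b_1$. Let $Z_2,\dots,Z_r$ be the other components which are non-reduced or meet $D$. Their total length, including $Z_1$, is at most $\lambda$. We use the notation of Lemma \ref{local}, and set $I=I_2\cup\dots\cup I_r$ and $O=\prod_{a\ge2}O_{|I_a|}(\bA^n)$. Then $\cG_1$ is smooth over $O_{|I_1|}(\bA^n)\times O$, \'etale locally at $\gamma$.

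If $i\ge2$ and $i\notin I$, then $f$ is smooth at $x_i$. For $i\in I_1$ this is \eqref{untied}, and otherwise it holds because $b_i\notin D$. So forgetting these $x_i$ is a smooth morphism at $y$. The remaining $x_i$ are constrained only by the marked points of $O$. Hence $\cY$ is smooth over $O_{|I_1|}(\bA^n)\times F$, \'etale locally at $y$, where
\[
F=O\times_{(\bA^n)^I}\prod_{a\ge2}f^{-1}(U_a)^{I_a}.
\]
Applying \eqref{translate} to the marked point $b_1$, we find that $\cY_{\red}$ is smooth over $B\times F_1$, \'etale locally at $y$, where $F_1=O'_{|I_1|}\times F_{\red}$. By functoriality, its resolution is smooth over $B\times\tilde F_1$. This proves the claim.

The new set $\Sigma'\subset B\times T'$ is therefore contained in the union over $i\ge 2$ of the images of
\[
\{(\gamma,t_2,\dots,t_d)\in(\cG_1\setminus\Omega)\times T^{d-1}\ :\ (e_1(\gamma),t_i)\in\Sigma\}.
\]
By Proposition \ref{relation}\eqref{generic}, the fibres of $e_1$ on $\cG_1\setminus\Omega$ have dimension $\le\dim\Gamma-1$. Thus
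\[
\dim\Sigma'\le\dim\Sigma+(\dim\Gamma-1)+(d-2)\dim T,
\]
which says that $\dim\Sigma'-\dim T'\le\dim\Sigma-\dim T-1$.
\end{proof}

\begin{remark}
After shrinking $T$, the morphism $\cX\to T$ is smooth as well. So in every dimension, the gerbe of a class in $\HH^k(B,\Z/m)$, $k\ge2$, has a smooth atlas which is a family of smooth projective varieties, each surjecting onto $B$.
\end{remark}

\subsection{Removing large fibres}

We now use the residual construction with $\rho=2$, and this time we do not resolve.

\begin{definition}
Take a morphism $\cX\to B\times T$ with $\cX$ of pure dimension, and set $r=\dim\cX-\dim(B\times T)$. The \emph{excess locus} $\Exc(\cX)\subset\cX$ is the closed set of points at which the fibre has local dimension $>r$.
\end{definition}

For a splitting family, $\Exc(\cX)$ has codimension $\ge1$.

\begin{proposition}\label{excess}
Take a movable splitting family with $\cX\to T$ flat, and suppose that $\Exc(\cX)$ has codimension $\ge\kappa\ge1$. Form $\cG_2$ using $D=\emptyset$. Then the residual scheme $\cY\to B\times T'$ is a movable splitting family, and $\Exc(\cY)$ has codimension $\ge\kappa+1$.
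\end{proposition}

\begin{proof}
By Lemma \ref{product}, $\cY$ is a mild variety, and
\[
r':=\dim\cY-\dim(B\times T')=n+(d-1)r.
\]
The projection $\cY\to\cG_2$ is locally trivial, and hence so is $f'$. It remains to bound the codimension of $\Exc(\cY)$. The bound will also show that every component of $\cY$ dominates $B\times T'$.

Take $y=(\gamma,x_2,\dots,x_d)\in\cY$. If no $x_i$ lies in $\Exc(\cX)$, the fibre of $\cY\to\cG_2\times T^{d-1}$ has dimension $\le(d-1)r$ at $y$. Then $y\notin\Exc(\cY)$, by Proposition \ref{relation}\eqref{fibres}. Writing $q_i\colon\cY\to\cX$ for the projections, we conclude that
\[
\Exc(\cY)\subset\bigcup_{i\ge2}q_i^{-1}\Exc(\cX).
\]

Fix $i\ge2$. Let $\cY_i$ be the fibre product of Definition \ref{residual} with the factor $x_i$ omitted. Then $q_i$ is the base change along $f$ of the locally trivial morphism $e_i\colon\cY_i\to B$. Let $\cY_i^\circ\subset\cY_i$ be the open set where $\gamma\in\Omega$ and $x_j\notin\Exc(\cX)$ for all $j\ne1,i$.

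This set is dense in every fibre $\cY_{i,b}$ of $e_i$. Indeed, $\cY_{i,b}$ is flat over $e_i^{-1}(b)\subset\cG_2$, so its part over $\Omega$ is dense by Proposition \ref{relation}\eqref{generic}. For $j\ne1,i$, the map $e_j\colon\Omega\cap e_i^{-1}(b)\to B$ is smooth. So on that part of $\cY_{i,b}$, the projection to the $j$th factor $\cX$ is flat, and the preimage of $\Exc(\cX)$ is nowhere dense. It follows that
\[
q_i^{-1}\Exc(\cX)\setminus(\cY_i^\circ\times_B\cX)
\]
has codimension $\ge\kappa+1$ in $\cY$.

Finally, we show that $\cY_i^\circ\times_B\cX$ does not meet $\Exc(\cY)$. Its map to $B\times T'$ factors as
\[
\cY_i^\circ\times_B\cX\longrightarrow(\Omega\times_{e_i,B,f}\cX)\times T^{d-2}\longrightarrow B\times\Gamma\times\cX\times T^{d-2}\longrightarrow B\times T'.
\]
The first map has fibres of dimension $\le(d-2)r$, since the $x_j$ avoid $\Exc(\cX)$. The second is a base change of $(e_1,e_i,\pr)|_\Omega$, so it is \'etale. The third has fibres of dimension $n+r$, since $\cX\to T$ is flat. These dimensions add up to $r'$, as required.
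\end{proof}

\begin{corollary}\label{equidim}
There is a mild projective scheme $X$ with a surjective splitting morphism $X\to B$, all of whose fibres have dimension $\dim X-n$.
\end{corollary}

\begin{proof}
Start from Proposition \ref{smoothfamily}, and apply Proposition \ref{excess} $n-1$ times, shrinking $T$ at each step to ensure flatness. This gives a movable splitting family with $\dim\Exc(\cX)\le\dim T+r$. Each point of $\Exc(\cX)$ lies on a fibre component of dimension $>r$, and that component is contained in $\Exc(\cX)$. So the image of $\Exc(\cX)$ in $B\times T$ has dimension $<\dim T$.

Let $X$ be the fibre over a general point of $T$. It misses $\Exc(\cX)$, and it meets the singular and non-Gorenstein loci of $\cX$ in codimensions $\ge4$ and $\ge9$. By generic smoothness, it is smooth wherever $\cX$ is. It is locally cut out by a regular sequence, so it is Gorenstein wherever $\cX$ is.
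\end{proof}

\section{Finite covers}\label{covers}

\subsection{Arbitrary dimension}

\begin{theorem}\label{main}
Let $B$ be a smooth connected complex projective variety, and let $m\ge1$. There is an irreducible normal projective variety $Y$ and a finite surjection $f\colon Y\to B$ such that
\begin{enumerate}
\item $f^*\colon\HH^k(B,\Z/m)\to\HH^k(Y,\Z/m)$ is zero for all $k>0$;
\item the singular locus of $Y$ has codimension $\ge4$;
\item the non-Gorenstein locus of $Y$ has codimension $\ge9$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ as in Corollary \ref{equidim}, embedded in projective space, with fibres of dimension $r$. If $r>0$, we cut it down as in \cite[\S3]{KrV}. Containing a given subvariety of positive dimension imposes at least $\nu+1$ conditions on a hypersurface of degree $\nu$. The components of the fibres of $X\to B$ vary in families of dimension $\le n$. So for $\nu\ge n$, a general hypersurface contains none of them. By Bertini's theorem, its intersection with $X$ is again mild, and the fibres now have dimension $r-1$.

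Repeating this, we may assume that $X$ is finite over $B$ and of pure dimension $n$. By Serre's criterion, $X$ is normal on its Gorenstein locus. Any component $Y$ of the normalisation of $X_{\red}$ then has the required properties.
\end{proof}

\subsection{Threefolds}

\begin{corollary}\label{divisible}
If $\dim B\le3$, there is a smooth connected projective variety $Y$ and a finite flat surjection $f\colon Y\to B$ such that
\begin{enumerate}
\item $f^*$ is zero on $\HH^k(B,\Z/m)$ for all $k>0$;
\item $f^*\HH^k(B,\Z)\subset m\HH^k(Y,\Z)$ for all $k>0$;
\item $f^*$ kills the $m$-torsion in the Chow ring of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
The variety $Y$ of Theorem \ref{main} is smooth, so $f$ is flat. This gives (1), and (2) follows by reduction modulo $m$.

For (3), we use Bloch's maps $\CH^j(-)_{\mathrm{tors}}\to\HH^{2j-1}(-,\Q/\Z)$ from \cite{Blo}, which commute with pullback. On a smooth projective variety they are injective for divisors, for zero-cycles (Roitman's theorem, see \cite{Blo}) and for $j=2$ (\cite[\S18]{MS}). These cases cover all the Chow groups of $Y$. An $m$-torsion class in $\HH^{2j-1}(B,\Q/\Z)$ lifts to $\HH^{2j-1}(B,\Z/m)$, so it dies on $Y$.
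\end{proof}

\begin{theorem}\label{gerbes}
Let $\fB$ be a smooth connected separated complex Deligne--Mumford stack of finite type and dimension $\le3$, with projective coarse space. Let $\fE\to\fB$ be a finite gerbe. Then there is a smooth projective variety $Y$ with a morphism $Y\to\fE$, such that $Y\to\fB$ is finite, flat and surjective.
\end{theorem}

\begin{proof}
By \cite[Theorems 2.1 and 2.2]{KrV} and \cite{dJ}, the stack $\fB$ has a finite flat cover by a smooth connected projective variety $Y$. We will repeatedly replace $Y$ by a smooth connected finite cover. In this way we can kill any class of positive degree with coefficients in a locally constant sheaf of finite abelian groups. Indeed, a finite \'etale cover makes the sheaf constant, and Corollary \ref{divisible} then applies to each cyclic summand in turn.

We now climb the Postnikov tower of $\fE|_Y$. Its first stage is an ordinary gerbe, locally the classifying stack of a finite group $H$. After a finite \'etale cover, its band is that of the constant group $H$. It is then classified by an element of $\HH^2(Y,Z(H))$, with $0$ corresponding to the trivial gerbe \cite[IV.3.3]{Gir}. Killing this class gives a section of $\tau_{\le1}\fE|_Y$.

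Suppose that we have a section of $\tau_{\le j-1}\fE|_Y$, for $j\ge2$. Its lifts to $\tau_{\le j}\fE|_Y$ form a $j$-gerbe, banded by a locally constant sheaf $A$ of finite abelian groups. This gerbe has a section if its class in $\HH^{j+1}(Y,A)$ vanishes \cite[\S7.2.2]{Lur}, which we can again arrange. As $\fE$ is truncated, the process terminates.
\end{proof}

\begin{remark}\label{limit}
We do not know whether $Y$ can be chosen smooth when $\dim B\ge4$. Proposition \ref{smoothfamily} has no restriction on the dimension. Singularities enter only through the varieties $\cG_2$ in Proposition \ref{excess}, at intersections $\Xi_s$ with a point of embedding dimension $\ge2$. A functorial resolution of $\cG_2$ is smooth over $B$ and still satisfies parts \eqref{sum} and \eqref{generic} of Proposition \ref{relation}. However, the bound on fibre dimensions in part \eqref{fibres} need not survive, and the proof depends on it.
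\end{remark}

\end{document}
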